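\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{mathrsfs}

\newcommand{\Prim}{\mathop{\mathrm{Prim}}\nolimits}
\newcommand{\rk}{\mathop{\mathrm{rk}}\nolimits}
\newcommand{\Kdim}{\mathop{\mathrm{Kdim}}\nolimits}
\newcommand{\cov}{\mathop{\mathrm{cov}}\nolimits}
\newcommand{\ann}{\mathop{\mathrm{ann}}\nolimits}
\newcommand{\ov}[1]{\overline{#1}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\numberwithin{equation}{section}

\title[Primitivity in countable Krull dimension]{Prime regular rings and
$C^*$-algebras of countable Krull dimension are primitive}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{von Neumann regular rings, $C^*$-algebras, primitive ideals,
classical Krull dimension, \'etale groupoids}
\subjclass[2020]{16E50, 16D60, 46L05, 22A22}

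\begin{document}

\begin{abstract}
Kaplansky asked whether a prime von Neumann regular ring is primitive, and
Dixmier asked the same about $C^*$-algebras. Counterexamples were found by
Domanov and by Weaver. In this paper we determine the least classical Krull
dimension of a counterexample: in both settings it is the first uncountable
ordinal. In particular, both questions have a positive answer in finite Krull
dimension, with no restriction on the size of the algebra or on the number of
its ideals. The same argument produces dense orbits for \'etale groupoids that
need not be second countable.
\end{abstract}

\maketitle

\section{Introduction}
Every primitive ring is prime. Dixmier~\cite{Dix60} proved the converse for
separable $C^*$-algebras and asked whether separability is needed.
Kaplansky~\cite{Kap} raised the corresponding question for von Neumann regular
rings, where a positive answer was obtained by Goodearl~\cite{Goo73} in the
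self-injective case and by Fisher and Snider~\cite{FS} when the nonzero ideals
have a countable coinitial subset. In general both answers are negative, by
work of Domanov~\cite{Dom} and Weaver~\cite{Wea}. Counterexamples are now known
among AF algebras~\cite{Kat}, Leavitt path algebras~\cite{ABR} and graph
$C^*$-algebras~\cite{AT}.

The theorems of Dixmier and of Fisher and Snider are Baire category arguments,
and so they require countably many ideals to control all the others. They leave
open whether a counterexample can have many prime ideals but only short chains
of them. Could it, for instance, resemble the prime, non-primitive ring
$\mathbb C[t]$, whose primitive spectrum is an uncountable set with the
cofinite topology? This is a locally quasi-compact Baire space, so the usual
restrictions on the spectrum of a $C^*$-algebra do not exclude it.

We show that nothing of the kind exists. A prime regular ring or $C^*$-algebra
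is primitive whenever its classical Krull dimension is a countable ordinal, and
there are counterexamples of dimension exactly $\omega_1$. The hypothesis need
only be imposed on the primitive ideals. To our knowledge, the positive result
has not appeared before even for regular rings and $C^*$-algebras whose
primitive ideals are all maximal.

The proof treats maximal right ideals as the points of a compact space and
continues the Baire argument through all ordinals below a certain cardinal.
Such a recursion can get trapped among modules with a common nonzero
annihilator. Krull dimension allows us to arrange the steps so that this never
happens. We give the argument once, in a lattice-theoretic form that also
applies to the orbits of an \'etale groupoid.

A variation of the method shows that a prime regular ring is primitive if it has
the ascending chain condition on ideals and the descending chain condition on
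prime ideals. We have not been able to decide whether the second condition is
enough by itself.

\section{Systems of ideals}
Throughout, an ideal of a ring is two-sided, an ideal of a $C^*$-algebra is also
closed, and primitive means right primitive. Cardinals are identified with
initial ordinals. Rings and $C^*$-algebras need not be unital.

\subsection{Classical Krull dimension}
The \emph{rank} $\rk \mathcal P$ of a poset $\mathcal P$ is the least ordinal
$\delta$ for which there is a map
$d\colon \mathcal P\to\{j\mid j<\delta\}$ such that $P<Q$ implies $d(Q)<d(P)$.
If there is no such ordinal, we put $\rk\mathcal P=\infty$, which is regarded as
larger than every ordinal. Passing to a subposet does not increase the rank.

Let $A$ be a ring or a $C^*$-algebra. If $A$ is prime, its \emph{classical Krull
dimension} $\Kdim A$ is the rank of its poset of nonzero prime ideals. In
general, $\Kdim A$ is the supremum of $\Kdim A/P$ over all prime ideals $P$.
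When finite, this is the maximal length of a chain of prime ideals. We write
$\Prim A$ for the poset of primitive ideals. If $\Kdim A$ is an ordinal, then
the map $P\mapsto \Kdim A/P$ shows that $\rk\Prim A\leq \Kdim A+1$.

We shall use the following standard facts. In a von Neumann regular ring (a
\emph{regular} ring, for short) each finitely generated right ideal is generated
by an idempotent, and $IJ=I\cap J$ for all ideals $I,J$~\cite[Chapter~1]{Goo91}.
The primitive ideals of a $C^*$-algebra in the sense of ring theory are
precisely the kernels of its irreducible representations, their intersection is
zero, and they form a Baire space in the hull-kernel
topology~\cite[2.9.7 and 3.4.13]{Dix77}. Finally, let $e$ be an idempotent and
$I$ an ideal of a ring $A$. Then $P\mapsto ePe$ is an order isomorphism from
$\{P\in\Prim A\mid e\notin P\}$ onto $\Prim eAe$, and $P\mapsto P\cap I$ is an
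order isomorphism from $\{P\in \Prim A\mid I\nsubseteq P\}$ onto
$\Prim I$~\cite[Chapter~IX]{Jac}.

\subsection{Points and covers}
A \emph{system of ideals} consists of a complete lattice $\mathcal L$ with
$0\neq 1$ and two subsets $\mathcal I,\mathcal C\subseteq \mathcal L$ subject to
the following axioms:
\begin{itemize}
\item[(S1)] each subset of $\mathcal L$ with join $1$ has a finite subset with
join $1$;
\item[(S2)] $\mathcal I$ is closed under arbitrary joins;
\item[(S3)] $\mathcal C$ is closed under finite joins, and each element of
$\mathcal L$ is a join of elements of $\mathcal C$;
\item[(S4)] for each $c\in\mathcal C\setminus\{1\}$ there is a countable set
$D(c)\subseteq\mathcal I\setminus\{0\}$ such that each $I\in \mathcal I$ with
$c\vee I=1$ lies above a member of $D(c)$.
\end{itemize}
The members of $\mathcal I$ are called \emph{ideals}. An element of $\mathcal L$
is \emph{$\mu$-generated} if it is the join of at most $\mu$ members of
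$\mathcal C$. Two elements are \emph{comaximal} if their join is $1$.

A \emph{point} is a maximal element of $\mathcal L\setminus\{1\}$. By (S1), the
join of a chain in $\mathcal L\setminus\{1\}$ is not $1$. Hence every $L\neq 1$
lies below a point, by Zorn's lemma. By (S2), there is a largest ideal $P_m$
below each point $m$. We call the ideals $P_m$ \emph{primitive} and denote the
poset that they form by $\Prim\mathcal L$. Notice that an ideal lies below $m$
if and only if it lies below $P_m$. Notice also that if $L\leq m$, then no ideal
comaximal with $L$ lies below $m$.

A set $\mathcal J$ of nonzero ideals \emph{covers} a subset
$Y\subseteq\Prim\mathcal L$ if each member of $Y$ lies above a member of
$\mathcal J$. If $0\notin Y$, then $Y$ covers itself, and we let $\cov Y$ be the
least cardinality of a cover of $Y$.

\subsection{Three examples}
An equivalence relation on a topological space is \emph{open} if saturations of
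open sets are open. We refer to its classes as \emph{orbits} and to unions of
orbits as \emph{invariant} sets. Closures of invariant sets are then invariant.
The relation is \emph{topologically transitive} if any two nonempty invariant
open sets meet. The orbit relation of a group of homeomorphisms, or of an
\'etale groupoid, is open.

\begin{Prop}\label{p:examples}
Each of the following is a system of ideals.
\begin{enumerate}
\item For a nonzero unital regular ring $A$: the lattice $\mathcal L$ of right
ideals, the set $\mathcal I$ of ideals and the set $\mathcal C$ of finitely
generated right ideals.
\item For a nonzero unital $C^*$-algebra $A$: the lattice $\mathcal L$ of closed
right ideals, the set $\mathcal I$ of ideals and the set $\mathcal C$ of
closures of finitely generated right ideals.
\item For a nonempty compact Hausdorff space $X$ with an open equivalence
relation: the lattice $\mathcal L$ of open sets, the set $\mathcal I$ of
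invariant open sets and the set $\mathcal C$ of cozero sets.
\end{enumerate}
In the first two cases $\Prim\mathcal L=\Prim A$. In the third,
$\Prim\mathcal L$ consists of the complements of the orbit closures.
\end{Prop}
\begin{proof}
Axioms (S1)--(S3) are clear; for (S1) in the second case, use that a dense right
ideal contains an invertible element. In the first two cases the points are the
maximal right ideals, and $P_m$ is the annihilator of $A/m$. In the third case
the points are the sets $X\setminus\{x\}$, and the largest invariant open set
missing $x$ is the complement of the closure of the orbit of $x$. It remains to
check (S4).

In the first case, $c=eA$ with $e\neq 1$ an idempotent. If $eA+I=A$, then
multiplying on the left by $1-e$ gives $1-e\in I$. So we may take
$D(c)=\{A(1-e)A\}$.

In the second case, let $c\neq A$ be the closure of $x_1A+\cdots+x_kA$. Then
$a=x_1x_1^*+\cdots+x_kx_k^*$ is not invertible. For $n\geq 1$, put
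$f_n(t)=\max\{0,1-nt\}$. Then $f_n(a)\neq 0$, and we let $D(c)$ consist of the
ideals generated by the individual elements $f_n(a)$. Suppose that $c\vee I=A$.
In $A/I$, the row $x=(x_1,\ldots,x_k)$ has a right inverse $y$, whence
$1=xyy^*x^*\leq\|y\|^2xx^*$. Thus $a$ is invertible modulo $I$, and so
$f_n(a)\in I$ for large $n$.

In the third case, let $c=\{x\mid f(x)\neq 0\}\neq X$ with $f$ continuous. Let
$D(c)$ consist of the saturations of the nonempty open sets
$\{x\mid |f(x)|<1/n\}$. An open set containing the zero set of $f$ contains one
of the latter sets by compactness, and (S4) follows.
\end{proof}

Next we record the classical Baire argument~\cite{Dix60,FS} in this language.

\begin{Prop}\label{p:baire}
In Proposition~\ref{p:examples}, assume that $A$ is prime or that the relation
on $X$ is topologically transitive. Then $\Prim\mathcal L$ has no countable
cover.
\end{Prop}
\begin{proof}
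Let $J_1,J_2,\ldots$ be nonzero ideals. In the second case they determine dense
open subsets of the Baire space $\Prim A$, and in the third they are dense open
subsets of the Baire space $X$. A point in the intersection gives a primitive
ideal containing no $J_n$.

In the first case put $e_0=1$. Given a nonzero idempotent $e_{n-1}$, primeness
shows that $e_{n-1}J_ne_{n-1}$ is a nonzero ideal of the regular ring
$e_{n-1}Ae_{n-1}$. Hence it contains an idempotent $e_n\neq 0$. The proper right
ideals $(1-e_n)A$ form an increasing chain, and so they lie in a common maximal
right ideal. This right ideal contains no $e_n$, and therefore no $J_n$.
\end{proof}

\section{The primitivity theorem}
Fix a system of ideals $(\mathcal L,\mathcal I,\mathcal C)$. The following lemma
lets us pass back and forth between small sets of ideals and elements of
$\mathcal L$ with few generators.

\begin{Lemma}\label{l:small}
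Let $\mu$ be an infinite cardinal.
\begin{enumerate}
\item Let $m$ be a point and $\mathcal J$ a set of at most $\mu$ ideals, none of
which lies below $m$. Then there is a $\mu$-generated $L\leq m$ that is
comaximal with each member of $\mathcal J$.
\item Let $L\neq 1$ be $\mu$-generated. Then there is a set $D(L)$ of at most
$\mu$ nonzero ideals with the following property: if an ideal $P$ lies above no
member of $D(L)$, then there is a point $m\geq L$ with $P_m\geq P$.
\end{enumerate}
\end{Lemma}
\begin{proof}
If $J\in\mathcal J$, then $m\vee J=1$. By (S1) and (S3), there is
$c_J\in\mathcal C$ with $c_J\leq m$ and $c_J\vee J=1$. The join of the $c_J$ is
as required in the first item.

For the second item, write $L$ as the join of a set of at most $\mu$ members of
$\mathcal C$. Let $D(L)$ be the union of the sets $D(c)$, where $c$ runs over
the joins of its finite subsets. If $L\vee P=1$, then $c\vee P=1$ for one of
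these $c$ by (S1), and so $P$ lies above a member of $D(L)$. Otherwise, any
point $m\geq L\vee P$ will do.
\end{proof}

The second item gives no upper bound on $P_m$. We shall obtain one by ruling out
in advance all primitive ideals that are strictly larger than $P$.

\begin{Prop}\label{p:main}
Suppose that $0\notin\Prim\mathcal L$ and that $\kappa=\cov\Prim\mathcal L$ is
uncountable. Then $\rk\Prim\mathcal L\geq\kappa$.
\end{Prop}
\begin{proof}
Assume that $\delta=\rk\Prim\mathcal L<\kappa$, and let $d$ be a map as in the
definition of the rank. Put $\nu=\max\{|\delta|,\aleph_0\}$, so that
$\nu<\kappa$. For $j\leq\delta$, let
\[Y_j=\{P\in\Prim\mathcal L\mid d(P)<j\},\qquad \kappa_j=\cov Y_j.\]
Thus $\kappa_0=0$ and $\kappa_\delta=\kappa$. Choose a cover
$\{J_{j,\eta}\mid \eta<\kappa_j\}$ of each $Y_j$. For an ordinal $\xi$ with
$\nu\leq\xi\leq\kappa$, set
\[\mathcal J_\xi=\{J_{j,\eta}\mid j\leq\delta,\ \eta<\min\{\xi,\kappa_j\}\}.\]
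Then $|\mathcal J_\xi|\leq|\xi|$, and $\mathcal J_\xi$ covers $Y_j$ whenever
$\kappa_j\leq\xi$.

We construct an increasing chain of elements $L_\xi\neq 1$, for
$\nu\leq\xi\leq\kappa$, such that $L_\xi$ is $|\xi|$-generated and comaximal
with each member of $\mathcal J_\xi$. This will be a contradiction. Indeed, if
$m\geq L_\kappa$ is a point, then $P_m$ lies above no member of
$\mathcal J_\kappa$, although $\mathcal J_\kappa$ covers
$Y_\delta=\Prim\mathcal L$.

Since $|\mathcal J_\nu|<\kappa$, some point lies above no member of
$\mathcal J_\nu$, and Lemma~\ref{l:small}(1) provides $L_\nu$. If $\xi>\nu$ is a
limit ordinal, let $L_\xi$ be the join of the earlier terms. It is
$|\xi|$-generated, it is not $1$ by (S1), and it is comaximal with each member
of $\mathcal J_\xi$ because this set is the union of the earlier ones.

Now suppose that $\xi<\kappa$ and that $L_\xi$ has been defined. Put
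$\mu=|\xi|$, so that $\nu\leq\mu<\kappa=\kappa_\delta$. Let $j\leq\delta$ be
least with $\kappa_j>\mu$. Clearly $j\neq 0$. Nor is $j$ a limit ordinal, since
$Y_j$ would then be a union of at most $\mu$ sets, each having a cover of size
at most $\mu$. So $j=i+1$ with $\kappa_i\leq\mu\leq\xi$. In particular,
$\mathcal J_\xi$ covers $Y_i$.

The set $D(L_\xi)\cup\mathcal J_{\xi+1}$ consists of at most $\mu$ nonzero
ideals, and hence it does not cover $Y_{i+1}$. Choose $P\in Y_{i+1}$ lying above
none of its members. By Lemma~\ref{l:small}(2), there is a point $m\geq L_\xi$
with $P_m\geq P$. As $L_\xi$ is comaximal with each member of $\mathcal J_\xi$,
none of these members lies below $P_m$. Therefore $P_m\notin Y_i$, and so
\[d(P_m)\geq i\geq d(P).\]
This forces $P_m=P$. It follows that no member of $\mathcal J_{\xi+1}$ lies
below $m$. By Lemma~\ref{l:small}(1), there is a $\mu$-generated $L\leq m$ that
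is comaximal with each of them. Put $L_{\xi+1}=L_\xi\vee L$. This element is
$\mu$-generated, and it is not $1$ because it lies below $m$. The construction
is complete.
\end{proof}

\begin{Thm}\label{t:main}
Let $A$ be a regular ring or a $C^*$-algebra such that $\rk\Prim A$ is a
countable ordinal; for example, let $\Kdim A$ be a countable ordinal. Then every
prime ideal of $A$ is primitive.
\end{Thm}
\begin{proof}
The hypothesis passes to quotients, so we may assume that $A$ is prime. We must
show that $0\in\Prim A$.

Suppose first that $A$ is unital. If $0\notin\Prim A$, then $\cov\Prim A$ is
uncountable by Proposition~\ref{p:baire}. Proposition~\ref{p:main} then gives
$\rk\Prim A\geq\omega_1$, a contradiction.

If $A$ is any prime regular ring, choose an idempotent $e\neq 0$. Then $eAe$ is
a unital prime regular ring and $\rk\Prim eAe\leq\rk\Prim A$. Hence $eAe$ is
primitive, and so $ePe=0$ for some $P\in\Prim A$. Primeness yields $P=0$.

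If $A$ is a non-unital prime $C^*$-algebra, then it is an essential ideal of its
unitization $A^+$, and so $A^+$ is prime. Let $d$ witness that $\rk\Prim A$ is
countable. Assign $0$ to the maximal ideal $A$ of $A^+$, and $d(P\cap A)+1$ to
each other $P\in\Prim A^+$. This shows that $\rk\Prim A^+$ is countable. Hence
$0\in\Prim A^+$, and so $0\in\Prim A$.
\end{proof}

Prime ideals make no reference to left or right, so the theorem applies to the
opposite ring as well.

\begin{Cor}
In a regular ring of countable classical Krull dimension, the prime, left
primitive and right primitive ideals coincide.
\end{Cor}

The intersection of the members of an irreducible closed subset of $\Prim A$ is
a prime ideal. If this ideal is primitive, then it is a generic point of the
subset. Since $\rk\Prim A\leq 1$ when $\Prim A$ is a $T_1$ space, we obtain the
following restriction on spectra.

\begin{Cor}
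Let $A$ be a regular ring or a $C^*$-algebra such that $\Prim A$ is $T_1$. Then
the irreducible closed subsets of $\Prim A$ are singletons. In particular, a
primitive spectrum of such an algebra is never an infinite set with the cofinite
topology, nor the set of complex points of a variety of positive dimension with
the Zariski topology.
\end{Cor}

The third example of Proposition~\ref{p:examples} gives a dynamical counterpart.

\begin{Thm}\label{t:orbit}
Let $X$ be a nonempty locally compact Hausdorff space with an open,
topologically transitive equivalence relation. If the orbit closures, ordered by
reverse inclusion, form a poset of countable rank, then there is a dense orbit.
\end{Thm}
\begin{proof}
For compact $X$ this follows from Propositions~\ref{p:baire} and~\ref{p:main},
because $0\in\Prim\mathcal L$ means that some orbit is dense. Otherwise, pass to
the one-point compactification and make $\{\infty\}$ an orbit. The relation is
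still open, and it is still topologically transitive since $\infty$ is not
isolated. If $d$ witnesses the hypothesis for $X$, assign $0$ to $\{\infty\}$
and $d(Y\cap X)+1$ to each other orbit closure $Y$. Thus the compact case
applies, and the dense orbit that it provides lies in $X$.
\end{proof}

Let $\Bbbk$ be a field and $\mathscr G$ an ample groupoid, that is, an \'etale
groupoid whose unit space is Hausdorff with a basis of compact open sets. Its
algebra $\Bbbk\mathscr G$ is the span of the characteristic functions $\chi_U$
of compact open bisections, with the convolution product. If $\mathscr G$ is
Hausdorff and effective (the interior of the isotropy is the unit space), then
$\Bbbk\mathscr G$ is primitive if and only if $\mathscr G$ has a dense
orbit~\cite{Ste16}.

\begin{Cor}
If $\Bbbk\mathscr G$ is prime of countable classical Krull dimension, then
$\mathscr G$ has a dense orbit. If $\mathscr G$ is also Hausdorff and effective,
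then $\Bbbk\mathscr G$ is primitive.
\end{Cor}
\begin{proof}
Disjoint invariant open sets give ideals with product zero, and so $\mathscr G$
is topologically transitive. Each orbit $O$ is the basis of a simple left module
$\Bbbk O$, on which $\chi_U$ acts by the partial bijection $x\mapsto Ux$. The
ideals $\ann\Bbbk O$ are therefore prime. By Theorem~\ref{t:orbit}, it suffices
to show that $\ov O\subsetneq\ov{O'}$ implies
$\ann\Bbbk O'\subsetneq\ann\Bbbk O$.

Let $f=\sum c_i\chi_{U_i}$ annihilate $\Bbbk O'$ and let $x\in O$. Choose a
neighborhood $W$ of $x$ that is contained in or disjoint from the domain of each
$U_i$, and such that $U_iW\cap U_jW=\emptyset$ whenever $U_ix$ and $U_jx$ are
defined and distinct. Pick $y\in W\cap O'$. The coefficient of a point $z$ in
$fx$ is the sum of the coefficients of $fy$ over the union of the sets $U_iW$
with $U_ix=z$. Hence $fx=0$, which proves the inclusion. It is strict, as one
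sees from the characteristic function of a compact open set of units that meets
$O'$ and misses $\ov O$.
\end{proof}

Finiteness of all chains of prime ideals does not bound the Krull dimension as
an ordinal. For regular rings we can nevertheless reach the same conclusion
under an additional condition on the ideal lattice.

\begin{Thm}\label{t:dcc}
Let $A$ be a unital prime regular ring in which the intersection of any two
finitely generated ideals is finitely generated; this holds, for instance, under
the ascending chain condition on ideals. If $A$ has the descending chain
condition on prime ideals, then $A$ is primitive.
\end{Thm}
\begin{proof}
Suppose that $A$ is not primitive. Then $\kappa=\cov\Prim A$ is uncountable. Fix
a cover $\{J_\eta\mid\eta<\kappa\}$ of $\Prim A$.

Let $\mathcal J$ be a set of fewer than $\kappa$ nonzero ideals. We claim that
there are a proper right ideal $L$ with fewer than $\kappa$ generators,
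comaximal with each member of $\mathcal J$, and an element $a\neq 0$ that
belongs to every maximal right ideal containing $L$. Lemma~\ref{l:small}(1)
provides a right ideal with all of these properties except the last. Starting
from it, try to build an increasing chain of proper right ideals, taking unions
at limit stages. At step $\eta$, if the current right ideal lies in a maximal
right ideal $m$ with $J_\eta\nsubseteq m$, adjoin to it an element of
$m\cap(1+J_\eta)$. If all $\kappa$ steps could be taken, the union would be a
proper right ideal comaximal with every $J_\eta$, which is impossible. So the
process stops at some $\eta<\kappa$. The right ideal reached there, together
with any $0\neq a\in J_\eta$, proves the claim.

Use the claim to choose pairs $(L_n,a_n)$ for $n\geq 0$, where $L_{n+1}$ is
comaximal with each member of $D(L_n)\cup\{Aa_nA\}$. Given $k\geq 0$, choose a
point above $L_k$ and apply Lemma~\ref{l:small}(2) to $L_{k-1},\ldots,L_0$ in
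turn. This yields primitive ideals
\[P_{0,k}\supseteq P_{1,k}\supseteq\cdots\supseteq P_{k,k}\]
with $a_n\in P_{n,k}\setminus P_{n+1,k}$ for $n<k$.

Fix a nonprincipal ultrafilter on the natural numbers, and let $Q_n$ consist of
the elements that belong to $P_{n,k}$ for almost all $k$. The $Q_n$ are proper
ideals, $Q_n\supseteq Q_{n+1}$ and $a_n\in Q_n\setminus Q_{n+1}$. Suppose that
$b,c\notin Q_n$. Then $AbA\cap AcA\nsubseteq P_{n,k}$ for almost all $k$. This
intersection has finitely many generators, and so one of them lies outside
$P_{n,k}$ for almost all $k$. Thus $(AbA)(AcA)=AbA\cap AcA\nsubseteq Q_n$. We
conclude that the $Q_n$ form an infinite descending chain of prime ideals, a
contradiction.
\end{proof}

\section{Sharpness}
It remains to see that $\omega_1$ is attained. We use a variant of the graph
algebras of~\cite{ABR,AT}, and include the details because we need to know all
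of its ideals.

Fix an uncountable regular cardinal $\kappa$. Consider the directed graph with
vertex set $\kappa$ and a countably infinite set of edges from $\alpha$ to
$\beta$ whenever $\alpha<\beta$. Let $X$ be the set of finite or infinite paths
starting at $0$, including the path of length zero. For a finite path $p\in X$,
let $Z(p)$ be the set of paths that begin with $p$. Identifying a path with its
set of finite initial segments makes $X$ a closed subset of a product of
two-point spaces. So $X$ is compact Hausdorff, and the sets
$Z(p)\setminus\bigcup_{e\in F}Z(pe)$, with $F$ a finite set of edges leaving the
last vertex of $p$, form a basis of clopen sets. Declare $pw$ and $qw$ to be
equivalent whenever the finite paths $p,q$ end at the same vertex. This is an
open equivalence relation.

For $\beta\leq\kappa$, let $X_\beta$ be the closed invariant set of paths all of
whose vertices are less than $\beta$. Let $x\in X$, and let $\beta$ be the least
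ordinal exceeding all its vertices. Then $\beta<\kappa$, and we claim that the
orbit of $x$ is dense in $X_\beta$. Take a basic open set as above, with $p$
ending at a vertex $\gamma<\beta$. If $x$ ends at $\gamma$, then $p$ itself is
in the orbit of $x$. Otherwise $x$ has a vertex $\alpha>\gamma$, and we may
follow $p$ by an edge to $\alpha$ outside $F$ and then by the rest of $x$. This
proves the claim. If $\beta\leq\kappa$ is a limit ordinal, then $X_\beta$ is the
closure of the union of the earlier sets. Hence the closed invariant sets are
exactly the $X_\beta$ with $\beta\leq\kappa$. In particular, the relation is
topologically transitive and has no dense orbit.

For finite paths $p,q\in X$ with the same last vertex, let $e_{p,q}$ be the
operator on the vector space $\Bbbk X$ that sends $qw$ to $pw$ and kills the
basis elements outside $Z(q)$. These operators span a unital algebra $A_\kappa$,
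which contains the multiplication operator $\chi_K$ of each clopen set
$K\subseteq X$. When $\Bbbk=\mathbb C$, let $B_\kappa$ be the norm closure of
$A_\kappa$ acting on $\ell^2(X)$.

\begin{Prop}\label{p:sharp}
The algebra $A_\kappa$ is regular. Both $A_\kappa$ and $B_\kappa$ are prime,
have classical Krull dimension $\kappa$ and are not primitive.
\end{Prop}
\begin{proof}
Let $F$ be a finite set of edges, and let $A_F$ be the span of the $e_{p,q}$ for
which $p$ and $q$ use only edges of $F$. This finite-dimensional space is also
spanned by the elements $e_{p,q}-\sum_e e_{pe,qe}$, where $e$ runs over the
edges of $F$ leaving the last vertex of $p$. These elements form systems of
matrix units, and the diagonal ones are of the form $\chi_K$. Thus $A_\kappa$ is
a directed union of finite products of matrix algebras, and so it is regular.

An ideal of $A_\kappa$ is the union of its intersections with the $A_F$, and an
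ideal of $B_\kappa$ is the closure of this union. So in either algebra an ideal
$I$ is generated by the $\chi_K$ that it contains. By compactness, $I$ is then
determined by the union of the corresponding sets $K$, which is open and
invariant. The kernel $I_\beta$ of the action on the span of $X_\beta$
corresponds in this way to $X\setminus X_\beta$. Hence the ideals are exactly
the $I_\beta$ with $\beta\leq\kappa$. They form a strictly descending chain and
$I_\kappa=0$. Since the product of two ideals is their intersection, all proper
ideals are prime, and the dimension is $\kappa$.

Suppose that $V$ is a faithful simple right $A_\kappa$-module, and let
$0\neq v\in V$. We use the support of $v$, in the sense of the sheaf associated
to a module in~\cite{Ste14}. The clopen sets $K$ with $v\chi_K=v$ are nonempty
and closed under finite intersections, so they have a common point $x$. If
$\beta<\kappa$, then $vI_\beta=VI_\beta=V$, and so $v=va$ for some $a$ in some
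$I_\beta\cap A_F$. The identity element of $I_\beta\cap A_F$ is of the form
$\chi_K$ with $K\cap X_\beta=\emptyset$, and it fixes $v$. Hence
$x\notin X_\beta$ for all $\beta<\kappa$, which is absurd.

Finally, let $\pi$ be an irreducible representation of $B_\kappa$ and $v$ a unit
vector. The projections $e_{p,p}$ with $p$ of a given length are orthogonal, and
so $\pi(e_{p,p})v\neq 0$ for only countably many $p$. Choose $\beta<\kappa$
larger than all vertices of these paths. The $e_{p,q}$ whose last vertex is at
least $\beta$ span a dense subspace of a nonzero ideal $I$, and $\pi(I)v=0$.
Since $v$ is cyclic, $\pi(I)=0$. So $\pi$ is not faithful.
\end{proof}

Taking $\kappa=\omega_1$ and comparing with Theorem~\ref{t:main}, we arrive at
the result announced in the introduction.

\begin{Cor}
The least classical Krull dimension of a prime, non-primitive regular algebra
over any given field is $\omega_1$. The same is true of prime, non-primitive
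$C^*$-algebras.
\end{Cor}

\end{document}
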